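\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1:}}
\newcommand{\rem}[1]{\par\medskip\noindent{\bf Remark #1:}}

\title{A short proof of Hein's restriction theorem\\ for rank two bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be a semistable rank two bundle on a smooth projective variety with a
very ample divisor $H$, in any characteristic. Hein proved that $E$ stays
semistable on a general divisor in $|mH|$ when $m$ is a power of two above an
explicit bound involving the discriminant of $E$. We give a short proof by
counting the zeros of one map of line bundles. The proof shows more: every
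$m\ge 2$ works, whatever the discriminant.
\end{abstract}

\section*{Introduction}

Let $X$ be a smooth projective variety of dimension $n\ge2$ over an
algebraically closed field, with no assumption on the characteristic. Fix a
very ample divisor $H$ and a $\mu$-semistable vector bundle $E$ of rank two,
and put $\Delta(E)=c_1(E)^2-4c_2(E)$. The main theorem of Hein
\cite[Theorems 2.1 and 3.2]{He} states that $E$ is semistable on a general
member of $|2^lH|$ for every integer $l$ with
\begin{equation}\label{hein}
2^l\ \ge\ 1+\sqrt{\max\Bigl\{0,\ \frac{-\Delta(E).H^{n-2}}{H^n}\Bigr\}}\,.
\end{equation}
Our aim is a simpler proof of this theorem.

For all sufficiently large $m$, semistability on a general member of $|mH|$
is due to Mehta and Ramanathan \cite{MR}. Flenner \cite{Fl} found an effective
bound in characteristic zero, and Maruyama \cite{Ma} showed that $m=1$
suffices when the rank is less than $n$. For rank two bundles on surfaces in
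positive characteristic there is also an effective bound of Noma \cite{No}.
Langer \cite{La1,La2} proved effective theorems in higher rank. They rest on
Bogomolov type inequalities obtained with the Frobenius morphism, and their
bounds involve the discriminant and further invariants of $X$. His later proof
\cite{La3} avoids Frobenius for sheaves on $\PP^n$, again with a bound
depending on the discriminant. For conics in the complex projective plane,
see Vitter \cite{Vi}.

The essential case is that of a surface. Theorem \ref{surface} says that $E$
is semistable on a general curve in $|mH|$ for every $m\ge2$, and also for
$m=1$ if $\Delta(E)\ge0$. We have not found the first assertion in the
literature.

Hein bounds the instability on a hyperplane section, studies the quotients of
$E$ on reducible curves by means of Quot schemes, and lowers the instability
by doubling the degree repeatedly. We replace these three parts by one
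observation. Take a pencil in $|mH|$ which is the \emph{product} of $m$
pencils in $|H|$. On its total space, the destabilizing line bundles of all
$m+1$ pencils map to $E$ at the same time, so we can take their wedge
products. Counting zeros then gives a contradiction. The instability on a
hyperplane section cancels out of the count, and for this reason no bound on
it is needed.

The other ideas are borrowed. Degeneration to a reducible divisor is the
method of \cite{MR} and \cite{He}. Lemma \ref{wedge} is a form of steps 10
and 11 of Hein's proof, and our treatment of $m=1$ condenses his steps 6
and~7.

We end with dimension at least three (theorem \ref{higher}). Here the result
is the rank two case of Maruyama's theorem, and we derive it from lemma
\ref{wedge} in a few lines.

\section{Preliminaries}

We keep $X$, $H$ and $E$ as in the introduction. The degree of a sheaf $F$ on
a smooth subvariety $V\subset X$ of positive dimension is
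$\deg F=c_1(F).H^{\dim V-1}$. A rank two bundle $G$ is \emph{semistable} if
$\deg F\le\frac12\deg G$ for all subsheaves $F$ of rank one, and
\emph{unstable} otherwise. A subsheaf is \emph{saturated} if the quotient is
torsion free. On a smooth variety, a saturated rank one subsheaf of a vector
bundle is a line bundle, and its inclusion vanishes only in codimension at
least two.

Besides Bertini's theorem and the Hodge index theorem we use two textbook
facts, valid in every characteristic. Let $V\to T$ be a polarized projective
morphism of smooth varieties whose general fibre is smooth and connected, and
let $G$ be a rank two bundle on $V$.
\begin{enumerate}
\item[(A)] Either $G_t$ is semistable for general $t\in T$, or there is a
saturated line bundle $K\subset G$ such that, for general $t$, the restriction
$K_t$ is a saturated subsheaf of $G_t$ with $\deg K_t>\frac12\deg G_t$. This
is the relative Harder--Narasimhan filtration \cite[Theorem 2.3.2]{HL}.
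\item[(B)] If all fibres are smooth connected curves, then the set of $t$ for
which $G_t$ is semistable is open \cite[Proposition 2.3.1]{HL}.
\end{enumerate}

Consider the incidence variety $I=\{(x,Y)\in X\times|H| : x\in Y\}$. The
projection $q:I\to X$ is a projective bundle. If $E|_Y$ is not semistable for
general $Y\in|H|$, then (A), applied to $I\to|H|$, gives a saturated line
bundle $K\subset q^*E$. We write $F_Y\subset E|_Y$ for its restriction to a
general fibre $Y$. The degree of $F_Y$ is independent of $Y$ and larger than
$\frac12\deg E$.

\begin{lemma}\label{wedge}
In this situation, for a general pair $(Y,Y')\in|H|\times|H|$, the wedge
product
$$F_Y|_{Y\cap Y'}\otimes F_{Y'}|_{Y\cap Y'}\longrightarrow
\det E|_{Y\cap Y'}$$
does not vanish identically on any component of $Y\cap Y'$.
\end{lemma}

\begin{proof}
The variety $I\times_XI$ is irreducible of dimension $2\dim|H|+n-2$, and its
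fibre over $(Y,Y')$ is $Y\cap Y'$. Let $w$ be the wedge product from
$\pr_1^*K\otimes\pr_2^*K$ to the pullback of $\det E$. If $w\ne0$, then the
general fibre of its zero locus over $|H|\times|H|$ is empty or of dimension
less than $n-2$, as required.

Suppose that $w=0$. Choose a rational section $\sigma$ of $q$ through a point
where $K\to q^*E$ does not vanish. Let $L\subset E$ be the saturated line
bundle which agrees generically with the image of $\sigma^*K$. As $w$ vanishes
at the points $(\sigma(q(z)),z)$, the subsheaves $q^*L$ and $K$ of $q^*E$
agree generically. Both are saturated, $q$ being flat, so they are equal. Then
$\deg L=\deg F_Y>\frac12\deg E$, although $E$ is semistable.
\end{proof}

\section{Bundles on surfaces}

\subsection{The restriction theorem}

\begin{theorem}\label{surface}
Let $H$ be a very ample divisor on a smooth projective surface $X$ over an
algebraically closed field, and let $E$ be a semistable rank two bundle. Then
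$E|_C$ is semistable for a general curve $C\in|mH|$ in each of the following
cases:
\begin{enumerate}
\item $m=1$ and $\Delta(E)\ge0$;
\item $m\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $d=H^2$ and $\mu=\frac12c_1(E).H$, and suppose that the conclusion fails.
In step 1 we construct a pencil and a line bundle $N$ which destabilizes $E$
on its members. Step 2 settles the first case. In the second case we compare
$N$ with the bundles $F_Y$ (step 3) and count zeros (step 4).

\step{1}
Choose general curves $Y_1,\dots,Y_m,Z_1,\dots,Z_m\in|H|$, with equations
$y_i$ and $z_i$. They are smooth and connected, they meet transversally, and
no three have a common point. We also require that each $Y_i$ be general in
the sense of (A) for $I\to|H|$ and, if lemma \ref{wedge} applies, that each
pair $(Y_i,Y_j)$ with $i\ne j$ satisfy its conclusion.

Let $\pi:S\to X$ be the blow up of the points where $\sum Y_i$ meets
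$\sum Z_j$. The rational functions
$$u_i=y_i/z_i\qquad\text{and}\qquad u=u_1\cdots u_m$$
are all morphisms $S\to\PP^1$. The fibres of $u$ are the members of the pencil
in $|mH|$ spanned by $\sum Y_i$ and $\sum Z_j$. Identify $Y_i$ with its strict
transform. Then $u^{-1}(0)=\sum Y_i$, and on $S$ we have
\begin{equation}\label{int}
Y_i.Y_j=d\quad(i\ne j),\qquad Y_i^2=-(m-1)d .
\end{equation}
On $u^{-1}(0)$ the only critical points of $u$ are the nodes. They are
isolated critical points, because there $u$ is the product of two local
parameters. So no curve of critical points dominates $\PP^1$, and the general
fibre of $u$ is smooth. It is connected since $mH$ is ample.

By our assumption and (B), $E$ is unstable on every smooth member of $|mH|$.
Hence (A) gives a saturated line bundle $N\subset\pi^*E$ of degree greater
than $m\mu$ on the fibres of $u$. Put $a_i=N.Y_i-\mu$. After renumbering,
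\begin{equation}\label{pos}
a_1+\dots+a_m>0\qquad\text{and}\qquad a_1>0 .
\end{equation}

\step{2}
Assume $m=1$ and $\Delta(E)\ge0$. Put $D=2N-\pi^*c_1(E)$, so that
$D.Y_1=2a_1>0$. The bundle $\pi^*E\otimes N^{-1}$ has a section with finitely
many zeros, whence
$$D^2=\Delta(E)+4c_2(\pi^*E\otimes N^{-1})\ge0 .$$
Away from the exceptional curves $N$ is a subsheaf of $E$. It extends across
the blown up points, so semistability gives $D.\pi^*H\le0$. Choose $t\ge0$
such that $D'=D+tY_1$ is orthogonal to $\pi^*H$. Since $Y_1^2=0$, we have
$D'^2=D^2+4ta_1\ge0$. By the Hodge index theorem $D'$ is numerically trivial.
This contradicts $D'.Y_1=2a_1>0$.

\step{3}
Now assume $m\ge2$. The map $N\to\pi^*E$ has only finitely many zeros, so it
is nonzero on $Y_1$. As $a_1>0$, the bundle $E|_{Y_1}$ is unstable. Since
$Y_1$ is general, we are in the situation of lemma \ref{wedge}. Write
$F_i=F_{Y_i}$ and $\deg F_i=\mu+f$, where $f>0$. The line bundle
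$E|_{Y_1}/F_1$ has degree $\mu-f<\mu+a_1$. Therefore $N|_{Y_1}\to E|_{Y_1}$
factors through a nonzero map
$$\alpha:N|_{Y_1}\longrightarrow F_1 ,$$
which has exactly $f-a_1$ zeros, counted with multiplicity.

Let $i\ge2$. The target of $u_i$ is the line in $|H|$ spanned by $Y_i$ and
$Z_i$, so $(\pi,u_i)$ is a morphism $S\to I$. Pulling back $K\to q^*E$, we
get a line bundle $K_i$ on $S$ and a map $K_i\to\pi^*E$ whose restriction to
$Y_i$ is the inclusion of $F_i$. Consider the wedge product
$$w_i:N\otimes K_i\longrightarrow\pi^*\det E .$$
On $Y_1$ it is the composite
$$(N\otimes K_i)|_{Y_1}\xrightarrow{\ \alpha\otimes1\ }
F_1\otimes K_i|_{Y_1}\longrightarrow\det E|_{Y_1} .$$
By lemma \ref{wedge}, the second arrow is an isomorphism at the $d$ points of
$Y_1\cap Y_i$. Thus $w_i\ne0$, and at each of these points $\alpha$ vanishes
to the same order as $w_i|_{Y_1}$.

\step{4}
Let $W_i$ be the divisor of zeros of $w_i$, and let $b_i$ be the multiplicity
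of $Y_i$ in $W_i$. We have
$$W_i.Y_i=2\mu-(\mu+a_i)-(\mu+f)=-(f+a_i) .$$
The divisor $W_i-b_iY_i$ is effective and does not contain $Y_i$, so
$(W_i-b_iY_i).Y_i\ge0$. By (\ref{int}) this means
$$d\,b_i\ \ge\ \frac{f+a_i}{m-1}\,.$$
By step 3, $\alpha$ vanishes to order at least $b_i$ at each point of
$Y_1\cap Y_i$. These sets are disjoint for $i=2,\dots,m$. Hence
$$f-a_1\ \ge\ \sum_{i=2}^m d\,b_i\ \ge\ f+\frac{a_2+\dots+a_m}{m-1}\,.$$
The number $f$ cancels, leaving $(m-2)a_1+(a_1+\dots+a_m)\le0$. This
contradicts (\ref{pos}).
\end{proof}

\subsection{Consequences}

\begin{corollary}[{Hein \cite[Theorem 2.1]{He}}]\label{heinsurface}
Let $X$, $H$ and $E$ be as in theorem \ref{surface}. If $\Delta(E)\ge0$, then
$E$ is semistable on a general curve in $|H|$. If $\Delta(E)<0$, then $E$ is
semistable on a general curve in $|2^lH|$ for every integer
$l\ge\log_2\bigl(1+\sqrt{-\Delta(E)/H^2}\bigr)$.
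\end{corollary}

\begin{proof}
The first assertion is case 1 of the theorem. In the second, the bound forces
$l\ge1$, so case 2 applies.
\end{proof}

\rem{1}
The condition $m\ge2$ is sharp. The tangent bundle of $\PP^2$ is stable, and
its restriction to every line is $\OO(2)\oplus\OO(1)$.

\rem{2}
Let the ground field be uncountable of positive characteristic. Suppose that
$E$ is strongly semistable, that is, all its Frobenius pullbacks are
semistable. Case 2 applies to each pullback with the same $m$. So $E$ is
strongly semistable on a very general curve in $|mH|$, for every $m\ge2$.
Compare \cite[Theorem 3.1]{La2}, which treats all ranks for large $m$ under
the assumption $\mu_{\max}(\Omega_X)\le0$.

\section{Varieties of higher dimension}

When $n\ge3$, two hyperplane sections meet in positive dimension, and lemma
\ref{wedge} alone gives the result.

\begin{theorem}[Maruyama \cite{Ma}]\label{higher}
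Let $H$ be a very ample divisor on a smooth projective variety $X$ of
dimension $n\ge3$ over an algebraically closed field. A semistable rank two
bundle $E$ is semistable on a general member of $|mH|$, for every $m\ge1$.
\end{theorem}

\begin{proof}
Replacing $H$ by $mH$ does not change the notion of semistability, so we may
take $m=1$. Suppose that the assertion fails. For general $Y,Y'\in|H|$ the
intersection $Y\cap Y'$ is smooth and connected of positive dimension. By
lemma \ref{wedge} it carries a nonzero map $F_Y\otimes F_{Y'}\to\det E$.
Restriction to $Y\cap Y'$ preserves degrees, so
$\deg F_Y+\deg F_{Y'}\le\deg E$. But both summands exceed $\frac12\deg E$.
\end{proof}

\begin{corollary}[{Hein \cite[Theorems 2.1 and 3.2]{He}}]
In every dimension $n\ge2$, a semistable rank two bundle $E$ is semistable on
a general member of $|2^lH|$ for every integer $l$ satisfying
{\rm(\ref{hein})}.
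\end{corollary}

\begin{proof}
Inequality (\ref{hein}) gives $l\ge0$, and it allows $l=0$ only if
$\Delta(E).H^{n-2}\ge0$. Apply theorem \ref{surface} if $n=2$, and theorem
\ref{higher} if $n\ge3$.
\end{proof}

\end{document}
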